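\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\AB}{[A^{\bullet},B^{\bullet}]}
\newcommand{\BC}{[B^{\circ},C^{\circ}]}
\newcommand{\CDarc}{[C^{\bullet},D^{\bullet}]}
\newcommand{\DA}{[D^{\circ},A^{\circ}]}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A Short Proof that Rectangle Tilings of Orthodiagonal Maps\\ Converge to Conformal Maps}
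\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Brooks, Smith, Stone and Tutte showed how to turn a planar electrical network into a rectangle tiled by smaller rectangles. Binder and Pechersky proved that if the networks come from orthodiagonal maps approximating a simply connected domain with four marked prime ends, then the tilings converge locally uniformly to the conformal map of the domain onto a rectangle. Their theorem assumes no regularity of the boundary or of the faces.

\medskip
\noindent We give a short, self-contained proof of this theorem. After being averaged at the scale of the mesh, the conformal map almost solves the discrete Cauchy--Riemann equations, even next to a rough boundary. Expanding a square shows that it is close to the tiling in energy, and the maximum principle then gives uniform convergence. The proof uses neither subsequential limits nor a priori regularity estimates for discrete harmonic functions.
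\end{abstract}

\tableofcontents

\section{Introduction}

Discrete complex analysis studies functions on planar graphs that satisfy a version of the Cauchy--Riemann equations. Its applications to lattice models depend on knowing that such functions approach holomorphic ones as the mesh shrinks, and one would like to know this for as many graphs as possible. Orthodiagonal maps are a natural class for the purpose. They include the isoradial graphs of \cite{CS11}, and every finite, simple, 3-connected planar map can be represented by one (see Section 2 of \cite{GJN20}).

A particularly concrete discrete holomorphic function comes from the work of Brooks, Smith, Stone and Tutte \cite{BSST40}. If a voltage is applied across a planar network, each edge determines a rectangle whose width is the voltage drop and whose height is the current, and these rectangles fit together into one large rectangle. Georgakopoulos and Panagiotis \cite{GP20} showed that on the square grid these tilings converge to a conformal map. Albin, Lind and Poggi-Corradini treated general orthodiagonal maps in domains bounded by analytic arcs (Theorems 3 and 4 of \cite{ALP23}). Binder and Pechersky \cite{BP24} then proved convergence in every bounded simply connected domain. Their result is Theorem \ref{thm:main} below, and the purpose of this paper is to give a simpler proof of it.

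The argument in \cite{BP24}, the only one we know in this generality, is by compactness. It establishes a modulus of continuity up to the boundary for the discrete solutions and bounds their extremal lengths. It then shows that subsequential limits are holomorphic by constructing short discrete contours, and identifies the limits from their boundary values, using the convergence of several crosscut distances. We need none of these steps, because we estimate only the conformal map $\phi$. A pair of functions with the correct boundary values is as close to the discrete solution, in energy, as it is to satisfying the discrete Cauchy--Riemann equations (Proposition \ref{prop:hyper}). So it suffices to exhibit one good pair. The obvious candidate is $(\re\phi,\im\phi)$, but its discrete energy is hard to control near a rough boundary. We repair this by averaging $\phi$ over connected components of small discs (Lemma \ref{lem:smooth}). By the mean value property, the averaging changes nothing away from the boundary.

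Several ideas here are borrowed. Proposition \ref{prop:hyper} is a discrete form of the hypercircle identity of Prager and Synge \cite{PS47}. Gurel-Gurevich, Jerison and Nachmias \cite{GJN20} treated the Dirichlet problem by sampling a harmonic function on the primal graph and its conjugate on the dual graph, deducing an energy bound, and upgrading it to a uniform bound. We follow that plan, which \cite{ALP23} adapted to analytic quadrilaterals by reflecting $\phi$ across the boundary. Our upgrade finds paths on which the error is small and then applies the maximum principle, as Bou-Rabee and Gwynne do in their planar argument \cite{BG24}. Finally, Lemma \ref{lem:osc} is an instance of the classical length--area method, and Lemma \ref{lem:smooth} is in the spirit of the theorem of Koskela and Zhang \cite{KZ16} that $W^{1,\infty}$ is dense in $W^{1,2}$ on bounded simply connected planar domains. Our contribution is to observe that an explicit average lets the energy method work with no boundary regularity. All of these ingredients are proved below in the form in which we use them.

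\subsection{Organization}

The proof is arranged as follows.
\begin{itemize}
\item Section \ref{sec:prelim} fixes notation, lists the textbook facts we use, and ends with the statement of Theorem \ref{thm:main}.
\item Section \ref{sec:smooth} constructs the averaged map and bounds its discrete energy near the boundary.
\item Section \ref{sec:energy} proves that the averaged map is close to the tiling in energy. This already gives the convergence of extremal lengths.
\item Section \ref{sec:uniform} deduces uniform convergence on compact sets.
\item Appendix \ref{app} translates the approximation hypothesis into a statement about $\phi$.
\end{itemize}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Orthodiagonal Rectangles}

Let $G$ be a finite connected plane graph with straight edges, whose outer boundary is a simple closed curve and whose bounded faces are quadrilaterals with perpendicular diagonals. The quadrilaterals need not be convex. From now on, \textbf{face} means bounded face. We write $\widehat G$ for the open region inside the outer boundary and $\overline G$ for its closure. The graph is bipartite, with \textbf{primal} vertices $V^\bullet$ and \textbf{dual} vertices $V^\circ$.

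Marking four distinct primal boundary vertices $A^\bullet,B^\bullet,C^\bullet,D^\bullet$ in counterclockwise order makes $G$ an \textbf{orthodiagonal rectangle}. The marked vertices cut $\partial\widehat G$ into four closed arcs. We write $\AB$ and $\CDarc$ for the sets of primal vertices on the first and third arcs, and $\BC$ and $\DA$ for the sets of dual vertices on the second and fourth.

The \textbf{primal graph} has one edge for each face, joining the two primal vertices of that face, and the \textbf{dual graph} is defined likewise. Both graphs are connected. We draw each of their edges as a simple arc through the interior of its face, so two primal paths that intersect must share a vertex, and the same holds for two dual paths.

List the vertices of each face $Q$ counterclockwise as $x,y,x',y'$, with $x,x'$ primal. The \textbf{conductance} of $Q$ is $c=c_Q=|y'-y|/|x'-x|$. Since the diagonals are perpendicular,
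\begin{equation}
\label{eq:geom}
y'-y=ic\,(x'-x),\qquad 2\Area(Q)=c\,|x'-x|^2=c^{-1}|y'-y|^2 .
\end{equation}
For $f$ defined on $V^\bullet$ and $g$ defined on $V^\circ$, put $df(Q)=f(x')-f(x)$ and $dg(Q)=g(y')-g(y)$. Their \textbf{energies} are
\[
\En^\bullet(f)=\sum_Q c\,|df|^2,\qquad \En^\circ(g)=\sum_Q c^{-1}|dg|^2 .
\]

\subsection{Tiling Maps}

The \textbf{extremal length} $L_G$, or effective resistance, between $\AB$ and $\CDarc$ is the reciprocal of the least energy of a function on $V^\bullet$ that equals $0$ on $\AB$ and $1$ on $\CDarc$. Let $h:V^\bullet\to\mathbb R$ and $\widetilde h:V^\circ\to\mathbb R$ minimize energy subject to
\[
h=0\text{ on }\AB,\quad h=L_G\text{ on }\CDarc,\qquad
\widetilde h=0\text{ on }\BC,\quad \widetilde h=1\text{ on }\DA .
\]
These are the conventions of Section 2.3 of \cite{BP24}. Thus $\En^\bullet(h)=L_G$, and each of $h,\widetilde h$ is discrete harmonic at every vertex where its value is not prescribed. We use two standard consequences, each of which has an analogue for $\widetilde h$.
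\begin{itemize}
\item \textbf{Dirichlet's principle.} If $H$ is a multiple of $h$ and $f=H$ on $\AB\cup\CDarc$, then $\En^\bullet(f)=\En^\bullet(H)+\En^\bullet(f-H)$.
\item \textbf{The maximum principle.} Every $x_0\in V^\bullet$ is joined to $\AB\cup\CDarc$ by a primal path on which $h\ge h(x_0)$, and by one on which $h\le h(x_0)$. In particular, $0\le h\le L_G$.
\end{itemize}

The \textbf{tile} of a face $Q$ is the possibly degenerate rectangle whose corners have real part $h(x)$ or $h(x')$ and imaginary part $\widetilde h(y)$ or $\widetilde h(y')$. By \cite{BSST40} the tiles form a tiling of $[0,L_G]\times[0,1]$, although we will not need this. A \textbf{tiling map} is any function on $\widehat G$ that sends each point into the tile of some closed face containing it. This covers every choice of the face-by-face homeomorphisms used in \cite{BP24}.

\subsection{Approximations of Conformal Rectangles}

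A \textbf{conformal rectangle} $(\Omega,A,B,C,D)$ consists of a bounded simply connected domain and four distinct prime ends in counterclockwise order. Let $\Omega^*$ be $\Omega$ together with its prime ends. There is a unique $L>0$ and a unique conformal map
\[
\phi:\Omega\to\R=(0,L)\times(0,1)
\]
whose extension to a homeomorphism $\Omega^*\to\overline\R$ sends $A,B,C,D$ to $i,0,L,L+i$ (see Chapter 2 of \cite{Po92}). The number $L$ is the extremal length between the arcs $[A,B]$ and $[C,D]$.

Let $S$ be one of the arcs $[A,B],[B,C],[C,D],[D,A]$ of prime ends, and let $S'$ be the opposite arc. Call $z\in\Omega^*$ \textbf{$\delta$-close} to $S$ if there is a crosscut $\gamma$ of $\Omega$, of length less than $\delta$, such that $\gamma$ separates $z$ from $S'$ and the component of $\Omega\setminus\gamma$ on the side of $z$ has a point of $S$ in its closure in $\Omega^*$. In the language of \cite{BP24}, the crosscut distance from $z$ to $S$, away from $S'$, is less than $\delta$.

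An orthodiagonal rectangle $G$ is a \textbf{$(\delta,\varepsilon)$-good interior approximation} of $(\Omega,A,B,C,D)$ if
\begin{itemize}
\item $\widehat G\subseteq\Omega$ and all edges of $G$ are shorter than $\varepsilon$;
\item the vertices of $\AB$, $\BC$, $\CDarc$, $\DA$ are $\delta$-close to $[A,B]$, $[B,C]$, $[C,D]$, $[D,A]$, respectively.
\end{itemize}
A vertex that lies on $\partial\Omega$ stands for the prime end obtained by approaching it from inside $\widehat G$ (see Section \ref{subsec:osc}).

We will use the Poincar\'e--Miranda theorem \cite{Ku97}: a continuous map $F$ from a closed square to $\mathbb C$ has a zero if $\re F\le0$ on the left side, $\re F\ge0$ on the right side, $\im F\le0$ on the bottom and $\im F\ge0$ on the top. A familiar consequence is that a curve in $\overline\R$ from left to right meets every curve in $\overline\R$ from bottom to top.

\begin{thm}[Binder--Pechersky \cite{BP24}]
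\label{thm:main}
Let $(\Omega,A,B,C,D)$ be a conformal rectangle, with $\phi$ and $L$ as above. For each $n$, let $G_n$ be a $(\delta_n,\varepsilon_n)$-good interior approximation of it, with extremal length $L_n$ and tiling map $\phi_n$. If $\delta_n\to0$ and $\varepsilon_n\to0$, then every compact set $K\subset\Omega$ lies in $\widehat G_n$ for all large $n$, and
\[
\sup_K|\phi_n-\phi|\to0,\qquad L_n\to L .
\]
\end{thm}

\section{Averaging the Conformal Map}
\label{sec:smooth}

We write $\D(p,r)$ for the open disc of radius $r$ about $p$, and $X\lesssim Y$ if $X$ is at most $Y$ times a constant that depends only on $L$. Define a measure on the plane, of total mass $L$, by
\[
\mu(E)=\Area\phi(E\cap\Omega)=\int_{E\cap\Omega}|\phi'|^2 .
\]

\subsection{Oscillation of the Conformal Map}
\label{subsec:osc}

The \textbf{width} and \textbf{height} of a connected set are the lengths of its projections to the real and imaginary axes.

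\begin{lem}
\label{lem:segments}
Let $N\subseteq\R$ be open and connected, and let $\Sigma\supseteq\R\cap\partial N$ be a set whose projections to both axes have measure at most $\ell$. If the width of $N$ exceeds $\ell$, then $N$ contains every segment $(0,L)\times\{t\}\subset\R$ that misses $\Sigma$. The same holds with the two axes exchanged.
\end{lem}

\begin{proof}
A connected subset of $\R$ that meets $N$ and misses $\Sigma$ lies in $N$. Since the width of $N$ exceeds $\ell$, this applies to some segment $\{s\}\times(0,1)$. Every segment $(0,L)\times\{t\}$ meets that one, and so meets $N$.
\end{proof}

\begin{lem}
\label{lem:osc}
If $E\subseteq\Omega\cap\D(p,r)$ is connected, then $\diam\phi(E)\lesssim\mu(\D(p,2r))^{1/2}$.
\end{lem}

\begin{proof}
Put $m=\mu(\D(p,2r))$ and $\ell=(3\pi m)^{1/2}$. By Cauchy--Schwarz, the integral of $|\phi'|$ over $\{z\in\Omega:r<|z-p|<2r\}$ is at most $r\ell$. Hence $\Sigma=\phi(\Omega\cap\partial\D(p,s))$ has total length at most $\ell$ for some $s\in(r,2r)$. Let $N$ be the image under $\phi$ of the component of $\Omega\cap\D(p,s)$ that contains $E$. Then $\R\cap\partial N\subseteq\Sigma$ and $\Area(N)\le m$.

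If the width and height of $N$ are both at most $\ell$, we are done. Otherwise Lemma \ref{lem:segments} gives $m\ge L(1-\ell)$ or $m\ge L-\ell$. Either inequality forces $1\lesssim m$, and then the claim holds because $\R$ is bounded.
\end{proof}

Since $\mu$ is finite and absolutely continuous, Lemma \ref{lem:osc} shows that
\[
\omega(t):=\sup\{\diam\phi(E):E\subseteq\Omega\text{ connected},\ \diam E\le t\}\longrightarrow0\qquad\text{as }t\to0 .
\]
Suppose $\widehat G\subseteq\Omega$. Each boundary point of the polygon $\widehat G$ has arbitrarily small neighborhoods that meet $\widehat G$ in a connected set. So $\phi|_{\widehat G}$ extends continuously to a map $\overline G\to\overline\R$, which we also call $\phi$. It sends points of $\partial\Omega$ to $\partial\R$, and this identifies them with prime ends. The image of a closed face of diameter at most $r$ has diameter at most $\omega(r)$.

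The closeness of the boundary arcs enters our proof only through the following elementary lemma, which is proved in Appendix \ref{app}.

\begin{lem}
\label{lem:arcs}
Let $G$ be a $(\delta,\varepsilon)$-good interior approximation with $\omega(\delta)<\min\{1,L\}$. Then:
\begin{enumerate}[(i)]
\item $\phi$ maps the vertices of $\AB$, $\BC$, $\CDarc$, $\DA$ to within $\omega(\delta)$ of the left, bottom, right and top sides of $\R$, respectively;
\item $\widehat G$ contains every $z\in\Omega$ with $\dist(\phi(z),\partial\R)>\omega(\delta)+\omega(\varepsilon)$.
\end{enumerate}
\end{lem}

\subsection{The Averaged Map and its Discrete Energy}

Fix $r>0$. For $z\in\Omega\cap\D(p,2r)$, let $W(p,z)$ be the component of $\Omega\cap\D(p,2r)$ that contains $z$, and let $M(p,z)$ be the mean of $\phi$ over $W(p,z)$ with respect to area. Using components keeps the two sides of a slit from being mixed. For fixed $z$ the set $\{(p,w):w\in W(p,z)\}$ is open, so $M(p,z)$ is measurable in $p$. The \textbf{averaged map} $\Phi:\Omega\to\overline\R$ is
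\[
\Phi(z)=\frac1{\pi r^2}\int_{\D(z,r)}M(p,z)\,dp .
\]

\begin{lem}
\label{lem:smooth}
The averaged map has the following properties.
\begin{enumerate}[(i)]
\item $|\Phi-\phi|\le\omega(4r)$.
\item $\Phi(z)=\phi(z)$ whenever $\D(z,3r)\subseteq\Omega$.
\item If $E\subseteq\Omega$ is connected, $\diam E\le r$ and $z,z',w\in E$, then
\[
|\Phi(z)-\Phi(z')|\lesssim\frac{|z-z'|}{r}\,\mu(\D(w,6r))^{1/2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because $|M(p,z)-\phi(z)|\le\diam\phi(W(p,z))$. Part (ii) is the mean value property, applied twice.

For (iii), take $p\in\D(z,r)\cup\D(z',r)$. Then $E\subseteq\D(p,2r)$, so $W(p,z)=W(p,z')$ and $M(p,z)=M(p,z')$. As the two discs have equal area,
\[
\Phi(z)-\Phi(z')=\frac1{\pi r^2}\int\big(1_{\D(z,r)}(p)-1_{\D(z',r)}(p)\big)\big(M(p,z)-\phi(z)\big)\,dp .
\]
The first factor is supported on a set of area at most $4r|z-z'|$. On that set, Lemma \ref{lem:osc} gives $|M(p,z)-\phi(z)|\lesssim\mu(\D(p,4r))^{1/2}\le\mu(\D(w,6r))^{1/2}$.
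\end{proof}

If $\widehat G\subseteq\Omega$, then (iii) shows that $\Phi|_{\widehat G}$ extends continuously to $\overline G$, just as $\phi$ does, and (i) remains true there.

\begin{cor}
\label{cor:energy}
Suppose that $\widehat G\subseteq\Omega$ and that all faces of $G$ have diameter at most $r$. If $F$ is a union of faces, then
\[
\sum_{Q\subseteq F}\Big(c\,|\Phi(x')-\Phi(x)|^2+c^{-1}|\Phi(y')-\Phi(y)|^2\Big)\lesssim\mu\big(\{z:\dist(z,F)<6r\}\big).
\]
In particular, $\En^\bullet(\Phi)+\En^\circ(\Phi)\lesssim1$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:smooth}(iii) with $E$ the open face $Q$, and let $z,z'$ tend to opposite vertices. By \eqref{eq:geom}, the term of $Q$ is $\lesssim r^{-2}\Area(Q)\,\mu(\D(w,6r))$ for every $w\in Q$. Averaging over $w\in Q$, summing over $Q$ and using Fubini's theorem, we bound the sum by a constant times
\[
r^{-2}\int_F\mu(\D(w,6r))\,dw=r^{-2}\int\Area\big(F\cap\D(z,6r)\big)\,d\mu(z)\le36\pi\,\mu\big(\{z:\dist(z,F)<6r\}\big).\qedhere
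\]
\end{proof}

\section{Convergence in Energy}
\label{sec:energy}

\subsection{Summation by Parts and the Hypercircle Inequality}

In this subsection, $G$ is any orthodiagonal rectangle.

\begin{lem}
\label{lem:parts}
Suppose $f:V^\bullet\to\mathbb R$ equals $0$ on $\AB$ and $a$ on $\CDarc$, and $g:V^\circ\to\mathbb R$ equals $0$ on $\BC$ and $1$ on $\DA$. Then $\sum_Q df\,dg=a$.
\end{lem}

\begin{proof}
Give an edge $xy$ of $G$ the weight $f(x)g(y)$ when it is traversed from its primal end $x$ to its dual end $y$, and the opposite weight when it is traversed backwards. The total weight counterclockwise around a face is $df\,dg$. When we sum over faces the interior edges cancel, leaving
\[
\sum_Q df\,dg=\sum_{y\in V^\circ\cap\partial\widehat G}g(y)\big(f(y_-)-f(y_+)\big),
\]
where $y_-$ and $y_+$ precede and follow $y$ on $\partial\widehat G$. On the first and third boundary arcs $f(y_-)=f(y_+)$, and on the second $g(y)=0$. On the fourth the sum telescopes to $f(D^\bullet)-f(A^\bullet)=a$.
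\end{proof}

Our first application is the familiar duality between cuts and paths (compare \cite{D62}). Say that $q:V^\circ\to\mathbb R$ \textbf{crosses $t$} on a face if exactly one of the two dual vertices of that face has $q>t$.

\begin{cor}
\label{cor:path}
If $q<t$ on $\BC$ and $q>t$ on $\DA$, then some primal path from $\AB$ to $\CDarc$ uses only faces on which $q$ crosses $t$. The same holds with primal and dual exchanged.
\end{cor}

\begin{proof}
Let $g=1_{\{q>t\}}$. Let $f$ be $0$ at the primal vertices that can be reached from $\AB$ through such faces, and $1$ at the others. Then $df\,dg=0$ on every face. If there were no path, $f$ would equal $1$ on $\CDarc$, contradicting Lemma \ref{lem:parts}. The dual statement is proved by exchanging the roles of $f$ and $g$.
\end{proof}

The discrete Cauchy--Riemann equations read $dg=c\,df$. We measure their failure by the \textbf{defect}
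\[
\mathcal D(f,g)=\sum_Q c^{-1}(dg-c\,df)^2 .
\]

\begin{prop}
\label{prop:hyper}
Let $f,g$ be as in Lemma \ref{lem:parts} with $a=L$, and put $H=(L/L_G)h$. Then
\[
\En^\bullet(f-H)+\En^\circ(g-\widetilde h)+\frac{(L-L_G)^2}{L_G}\le\mathcal D(f,g).
\]
\end{prop}

\begin{proof}
Lemma \ref{lem:parts} and Cauchy--Schwarz give $L_G=\sum_Q dh\,d\widetilde h\le L_G^{1/2}\En^\circ(\widetilde h)^{1/2}$, so $\En^\circ(\widetilde h)\ge L_G$. Also $\En^\bullet(H)=L^2/L_G$. Expanding the square, and then using Lemma \ref{lem:parts} and Dirichlet's principle, we get
\[
\mathcal D(f,g)=\En^\bullet(f)+\En^\circ(g)-2L\ge\En^\bullet(f-H)+\En^\circ(g-\widetilde h)+\frac{L^2}{L_G}+L_G-2L .\qedhere
\]
\end{proof}

\subsection{A Pair of Functions with Small Defect}

From now on $G=G_n$ is as in Theorem \ref{thm:main}, and we mostly drop the index $n$. Put $r=2\varepsilon_n$, which bounds the diameter of every face. Let $\Phi$ be the averaged map at scale $r$, and put
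\[
\eta=\omega(\delta_n)+\omega(4r).
\]
Then $\eta\to0$, and we take $n$ so large that $\eta<\frac14\min\{1,L\}$. By Lemmas \ref{lem:arcs}(i) and \ref{lem:smooth}(i), both $\phi$ and $\Phi$ map the four discrete boundary arcs to within $\eta$ of the corresponding sides of $\R$.

Let $\alpha:[0,L]\to[0,L]$ be the continuous function that equals $0$ on $[0,\eta]$, equals $L$ on $[L-\eta,L]$, and is affine in between. Define $\beta:[0,1]\to[0,1]$ in the same way, with $1$ in place of $L$. Both are $2$-Lipschitz and move points by at most $\eta$. Set
\[
f=\alpha(\re\Phi)\ \text{ on }V^\bullet,\qquad g=\beta(\im\Phi)\ \text{ on }V^\circ .
\]
These functions have the boundary values required in Proposition \ref{prop:hyper}, and
\begin{equation}
\label{eq:close}
|f-\re\phi|\le2\eta,\qquad|g-\im\phi|\le2\eta .
\end{equation}

\begin{prop}
\label{prop:defect}
As $n\to\infty$, we have $\mathcal D(f,g)\to0$. Consequently, with $H=(L/L_n)h$,
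\[
L_n\to L,\qquad\En^\bullet(f-H)\to0,\qquad\En^\circ(g-\widetilde h)\to0 .
\]
\end{prop}

\begin{proof}
Fix a compact set $K\subset\Omega$, and consider first the faces $Q$ with $\dist(Q,K)<6r$. For large $n$, their convex hulls lie in a fixed compact set $K'\subset\Omega$. Moreover $\Phi=\phi$ on $K'$ by Lemma \ref{lem:smooth}(ii), and $\alpha$ and $\beta$ are affine with slope $1+o(1)$ on the ranges of $\re\phi$ and $\im\phi$ over $K'$. Put $\lambda=\phi'(x)(x'-x)$. Since $\phi'$ is uniformly continuous on $K'$, \eqref{eq:geom} gives
\[
\phi(x')-\phi(x)=\lambda+o(|x'-x|),\qquad\phi(y')-\phi(y)=ic\lambda+o(c\,|x'-x|),
\]
uniformly over these faces. As $\im(ic\lambda)=c\re\lambda$ and $\phi'$ is bounded on $K'$, it follows that $dg-c\,df=o(c\,|x'-x|)$. By \eqref{eq:geom} again, the contribution of $Q$ to the defect is $o(\Area(Q))$. So these faces contribute $o(1)$ in total.

On each remaining face we use
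\[
c^{-1}(dg-c\,df)^2\le2c\,(df)^2+2c^{-1}(dg)^2\le8\Big(c\,|\Phi(x')-\Phi(x)|^2+c^{-1}|\Phi(y')-\Phi(y)|^2\Big).
\]
By Corollary \ref{cor:energy}, the total over these faces is $\lesssim\mu(\Omega\setminus K)$. Hence $\limsup_n\mathcal D(f,g)\lesssim\mu(\Omega\setminus K)$, and the right side tends to $0$ as $K$ exhausts $\Omega$. The other assertions follow from Proposition \ref{prop:hyper}.
\end{proof}

\section{Uniform Convergence of the Tiling Maps}
\label{sec:uniform}

\subsection{From Energy to Pointwise Estimates}

We now show that $h$ is close to $\re\phi$ at each vertex $x_0$ away from the boundary. The maximum principle gives a short path from $x_0$ on which $h\ge h(x_0)$. The energy bound gives a path crossing it on which $h$ is close to $\re\phi$. We compare the two estimates at a common vertex.

\begin{prop}
\label{prop:uniform}
For every compact $K\subset\Omega$, as $n\to\infty$,
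\[
\sup_{V^\bullet\cap K}|h-\re\phi|\to0,\qquad\sup_{V^\circ\cap K}|\widetilde h-\im\phi|\to0 .
\]
\end{prop}

\begin{proof}
Put $e=f-H$. This function vanishes on $\AB$, and $\En^\bullet(e)\to0$ by Proposition \ref{prop:defect}. Let $\rho=\frac14\dist(\phi(K),\partial\R)$ and $\kappa=\rho/L<1$. Fix $\tau\in(0,\rho)$, and take $n$ so large that $15\eta<\kappa\tau$. In particular $2\eta<\rho$. Let $x_0\in V^\bullet\cap K$. All estimates below are uniform in $x_0$.

\medskip
\noindent\textbf{Step 1: A short path on which $H\ge H(x_0)$.}
The maximum principle gives a primal path from $x_0$ to $\AB\cup\CDarc$ on which $H\ge H(x_0)$. Its last vertex is mapped by $\phi$ to within $\eta$ of $\partial\R$, so it has a first vertex $x_1$ with $|\phi(x_1)-\phi(x_0)|\ge\tau$. Let $\Pi$ be the part of the path from $x_0$ to $x_1$. Then $\phi(\Pi)$ stays within $\tau+\eta$ of $\phi(x_0)$, and hence at distance at least $3\rho-\eta$ from $\partial\R$.

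Choose the sign in
\[
k(w)=\im w\pm\kappa\re w
\]
so that the interval $I$ with endpoints $k(\phi(x_0))$ and $k(\phi(x_1))$ has length at least $\kappa\tau$. Let $J$ be the middle third of $I$, so that $|J|\ge\kappa\tau/3>5\eta$. The function $k$ is $2$-Lipschitz, and $|k(w)-\im w|\le\rho$ on $\overline\R$. Therefore $J\subseteq[2\rho-\eta,\,1-2\rho+\eta]$.

\medskip
\noindent\textbf{Step 2: A long path on which $e$ is small.}
Let $q=k\circ\Phi$ on $V^\circ$. Then $q\le\rho+\eta$ on $\BC$ and $q\ge1-\rho-\eta$ on $\DA$, so Corollary \ref{cor:path} applies to every $t\in J$. Let $v(t)$ be the sum of $|de|$ over the faces on which $q$ crosses $t$. By Cauchy--Schwarz and Corollary \ref{cor:energy},
\[
\int_J v(t)\,dt\le\sum_Q|de|\,|dq|\le\En^\bullet(e)^{1/2}\,\En^\circ(q)^{1/2}\lesssim\En^\bullet(e)^{1/2}.
\]
So we can choose $t\in J$ with $v(t)\lesssim\En^\bullet(e)^{1/2}/(\kappa\tau)=o(1)$. Corollary \ref{cor:path} gives a simple primal path $P$ from $\AB$ to $\CDarc$ through faces on which $q$ crosses $t$. Since $e$ vanishes at the start of $P$, we have $|e|\le v(t)$ at every vertex of $P$.

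\medskip
\noindent\textbf{Step 3: The two paths meet.}
If $z$ lies in a closed face and $y$ is a dual vertex of that face, then $|\phi(z)-\Phi(y)|\le2\eta$, so $|k(\phi(z))-q(y)|\le4\eta$. On a face used by $P$, the number $t$ lies between the two values of $q$. Hence $|k-t|\le4\eta$ on $\phi(P)$. Extend $\phi(P)$ to the left and right sides of $\R$ by horizontal segments of length at most $\eta$. On the extended curve $|k-t|\le5\eta$, so there $k$ takes values in the interior of $I$.

Extend $\phi(\Pi)$ to the bottom and top of $\R$ by vertical segments, going down from the endpoint where $k$ is smaller and up from the other endpoint. On these two segments, $k$ takes no value in the interior of $I$.

The two extended curves must meet. By the values of $k$, the meeting point is not on the vertical segments, so it is on $\phi(\Pi)$. It is then more than $\eta$ from $\partial\R$, so it is not on the horizontal segments. Thus $\phi(P)$ meets $\phi(\Pi)$ inside $\R$. Since $\phi$ is injective on $\Omega$, the paths $P$ and $\Pi$ intersect, and so they share a vertex $x$.

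\medskip
By Step 1, Step 2 and \eqref{eq:close},
\[
H(x_0)\le H(x)\le f(x)+v(t)\le\re\phi(x)+2\eta+v(t)\le\re\phi(x_0)+\tau+3\eta+v(t).
\]
Starting instead from a path on which $H\le H(x_0)$ gives the matching lower bound. Hence
\[
\limsup_{n\to\infty}\ \sup_{V^\bullet\cap K}|H-\re\phi|\le\tau .
\]
Since $\tau$ is arbitrary and $|H-h|\le|L-L_n|\to0$, this proves the first assertion.

The second is proved by exchanging primal with dual and horizontal with vertical. Explicitly, we replace $H$ by $\widetilde h$ and take $e=g-\widetilde h$, $\kappa=\rho$, $k(w)=\re w\pm\kappa\im w$, and $q=k\circ\Phi$ on $V^\bullet$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Proposition \ref{prop:defect} shows that $L_n\to L$. Let $K\subset\Omega$ be compact. By Lemma \ref{lem:arcs}(ii), $K\subseteq\widehat G_n$ for large $n$. Let $z\in K$ and let $Q$ be any closed face containing $z$. For large $n$, the vertices of $Q$ lie in a fixed compact subset of $\Omega$, and $\phi$ maps them to within $\eta$ of $\phi(z)$. By Proposition \ref{prop:uniform}, all four corners of the tile of $Q$ are therefore within $o(1)$ of $\phi(z)$, uniformly in $z$ and $Q$. The same then holds for every point of the tile, and so $\sup_K|\phi_n-\phi|\to0$.
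\end{proof}

\appendix
\section{The Approximation Hypothesis in Conformal Coordinates}
\label{app}

\begin{proof}[Proof of Lemma \ref{lem:arcs}]
(i) By symmetry it suffices to treat $z\in\AB$. Let $\gamma$ be a crosscut witnessing that $z$ is $\delta$-close to $[A,B]$. Let $\Sigma$ be the closure of $\phi(\gamma\cap\Omega)$, so that $\diam\Sigma\le\omega(\delta)$. Let $N$ be the image of the component of $\Omega\setminus\gamma$ on the side of $z$. The closure of $N$ contains both $\phi(z)$ and a point of the left side of $\R$, so the width of $N$ is at least $\re\phi(z)$.

Since $\omega(\delta)<1$, some segment $[0,L]\times\{t\}$ with $0<t<1$ misses $\Sigma$. If $\re\phi(z)>\omega(\delta)$, then by Lemma \ref{lem:segments} this segment lies in $N$, apart from its endpoints. It would then join $N$ to the right side of $\R$ while avoiding $\Sigma$. This is impossible, because $\gamma$ separates $z$ from $[C,D]$.

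(ii) The marked vertices cut $\partial\widehat G$ into four arcs, and every edge on one of these arcs has an endpoint in the corresponding discrete arc. By (i), $\phi$ maps the four arcs to within $\omega(\delta)+\omega(\varepsilon)$ of the four sides of $\R$. Suppose $w=\phi(z)$ is farther than this from $\partial\R$. Regard $\overline G$ as a closed square whose sides are the four arcs. Then $\phi-w$ satisfies the hypotheses of the Poincar\'e--Miranda theorem on $\overline G$, and it has no zero on $\partial\widehat G$. So $\phi(z')=w$ for some $z'\in\widehat G$, and $z'=z$ because $\phi$ is injective on $\Omega$.
\end{proof}

\end{document}
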